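\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\infty}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\prl}{\mathbf{(P)}_{\lm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\parindent=0pt
\parskip=4pt

\title[Optimal energy estimates for free boundary problems]{Optimal energy estimates in any dimension for\\ free boundary problems arising in plasma physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the plasma problem $-\Delta\psi=(\al+\lm\psi)_+^p$ with unit current on domains of unit volume in $\R^N$, $N\geq2$. For every subcritical $p$ and every pair $(\lm,\al)$ we find the exact supremum of the energy and of the $L^\ii$-norm over all domains and all solutions, with or without a free boundary. In the plane this strictly improves the universal estimate of Bartolucci and Jevnikar. We also show that, for fixed $\lm$, the ball is the unique maximizer of the energy and the unique minimizer of the boundary value. The energy deficit controls the square of the Fraenkel asymmetry with a constant depending only on $N$. The range of parameters in which the ball is a maximizer is optimal, since outside it the energy is unbounded.
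\end{abstract}
\maketitle

\section{\bf Introduction}

Let $\om\subset\R^N$, $N\geq2$, be a bounded, connected open set of class $C^3$ with $|\om|=1$. We call such a domain \emph{admissible}. Given $I>0$ and $p>1$, the plasma problem asks for a constant $\gamma$ and a function $v$ such that
$$
-\Delta v=v_+^p\ \mbox{ in }\om,\qquad v=\gamma\ \mbox{ on }\pa\om,\qquad \int_\om v_+^p=I. \eqno{\mathbf{(F)}_I}
$$
It models the equilibria of a confined plasma, and its analysis goes back to \cite{BeBr,Te}. We refer to \cite{BM,BSp,Mos} for classical a priori and isoperimetric estimates, and to \cite{BGJWW,BJ2,BJWW,BJW} for recent work on uniqueness and on the branches of solutions.

The substitution $I=\lm^{\frac p{p-1}}$, $v=\lm^{\frac1{p-1}}(\al+\lm\psi)$ leads to the dual formulation
$$
\left\{\begin{array}{l}
-\Delta\psi=(\al+\lm\psi)_+^p\quad\mbox{in }\om,\qquad \psi=0\quad\mbox{on }\pa\om,\\[2mm]
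\displaystyle\int_\om(\al+\lm\psi)_+^p=1,
\end{array}\right. \eqno{\prl}
$$
which makes sense for all $p\geq1$ and $\lm\geq0$. The unknowns are $\al\in\R$ and $\psi\in C^2(\overline\om)$. One always has $\psi>0$ in $\om$, and $\al<1$ if $\lm>0$. A solution is called \emph{non-negative} if $\al\geq0$. If $\al<0$ there is a free boundary inside $\om$. The energy of a solution is
$$
E=\frac12\int_\om|\nabla\psi|^2 .
$$
We write $B(s)$ for the ball of volume $s$ centered at the origin, $\D=B(1)$, and $\omega_N$ for the volume of the ball of radius one. Our starting point is the following estimate of Bartolucci and Jevnikar.

{\bf Theorem A} (\cite{BJ1}). {\it Let $N=2$, $p\geq1$, $\lm>0$. Every non-negative solution of $\prl$ satisfies
\begin{equation}\label{BJ}
E\leq\frac{p+1}{16\pi}-\frac{\al(1-\al^p)}{2\lm},
\end{equation}
with equality only for the disk. In particular $E\leq\frac{p+1}{16\pi}$.}

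Bartolucci, Jevnikar and Wu \cite{BJW} proved the planar counterpart for $\al<0$, which reads $E\leq\frac{p+1}{16\pi}-\frac{\al}{2\lm}$. It was extended to more general planar equations in \cite{BGJWW}. For $N\geq3$ the bounds in \cite{BJW} contain constants which may depend on the solution, and the lack of a sharp estimate is pointed out there. Even in the plane, equality in \eqref{BJ} occurs only along one curve of pairs $(\lm,\al)$. Moreover, since $\al$ depends on $\om$, \eqref{BJ} does not compare $\om$ and $\D$ at the same value of $\lm$. We settle these points in any dimension.

Let $p_N=\frac N{N-2}$, with $p_2=+\ii$, and let $U$ be the radial solution of
$$
-\Delta U=U_+^p\ \mbox{ in }\R^N,\qquad U(0)=1 .
$$
It is strictly decreasing in $|x|$, and it is classical that $\{U>0\}$ is a bounded ball if $p\leq p_N$. For $N\geq3$ and $p=p_N$ we set $\lm_c=(\int_{\R^N}U_+^p)^{2/N}$. Our assumption is that
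$$
\mbox{either }\ 1\leq p<p_N,\ \lm>0,\qquad\mbox{or }\ N\geq3,\ p=p_N,\ 0<\lm<\lm_c. \eqno{\mathbf{(H)}}
$$
Under $\mathbf{(H)}$ the problem on $\D$ has exactly one solution $(\bar\al_\lm,\bar\psi_\lm)$, see \cite{BSp,BJW} and Lemma \ref{radial}. We denote its energy by $\bar E_\lm$.

Let $u_\om\in H^1_0(\om)$ solve $-\Delta u_\om=1$ and let $T(\om)=\int_\om u_\om$ be the torsional rigidity. Brasco, De Philippis and Velichkov \cite{BDV} proved that there is $c_N>0$ such that, whenever $|\om|=1$,
\begin{equation}\label{SV}
\cD(\om):=T(\D)-T(\om)\geq c_N\,\mathcal A(\om)^2,\qquad \mathcal A(\om):=\inf_{x\in\R^N}|\om\,\triangle\,(x+\D)|,
\end{equation}
and ellipsoids show that the exponent $2$ is sharp. In our first result $\psi^\sharp$ is the Schwarz symmetrization of $\psi$.

\begin{theorem}\label{thm1}
Assume $\mathbf{(H)}$ and let $(\al,\psi)$ be any solution of $\prl$ on an admissible domain. Then $\psi^\sharp\leq\bar\psi_\lm$ in $\D$, and
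\begin{equation}\label{stab}
\bar E_\lm-E\geq\tfrac12\cD(\om),\qquad \al-\bar\al_\lm\geq\lm\cD(\om),\qquad \|\bar\psi_\lm\|_\ii-\|\psi\|_\ii\geq\cD(\om).
\end{equation}
In particular $E\leq\bar E_\lm-\frac{c_N}2\mathcal A(\om)^2$, and each of the three left hand sides vanishes if and only if $\om$ is a ball.
\end{theorem}

No minimality or stability of the solution is assumed. As $\lm\to0$ one has $2E\to T(\om)$ and $\al=1-\lm T(\om)+o(\lm)$. Hence, in estimates uniform in $\lm$, neither the constants in the first two inequalities nor the power of $\mathcal A(\om)$ in the energy estimate can be improved. A version for general monotone nonlinearities is given in Proposition \ref{comp}.

We next give the optimal form of Theorem A. For $\al\in[\bar\al_\lm,1)$ there is exactly one pair $(V,\Psi)$ with $V\in(0,1]$ and
\begin{equation}\label{model}
\left\{\begin{array}{l}
-\Delta\Psi=(\al+\lm\Psi)_+^p,\quad\Psi>0\quad\mbox{in }B(V),\qquad\Psi=0\quad\mbox{on }\pa B(V),\\[2mm]
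\displaystyle m:=\int_{B(V)}(\al+\lm\Psi)_+^p=1-\al_+^p(1-V).
\end{array}\right.
\end{equation}
It is obtained from $U$ by solving one scalar equation, and $V=1$ if and only if $\al=\bar\al_\lm$, see Lemma \ref{radial}. One should think of a ball of volume $V$ with a very thin spike of volume $1-V$ attached. The spike carries the current $\al_+^p(1-V)$ and no energy. We set
$$
\cE(\lm,\al)=\frac12\int_{B(V)}|\nabla\Psi|^2,\qquad\Theta(\lm,\al)=\Psi(0).
$$

\begin{theorem}\label{thm2}
Assume $\mathbf{(H)}$.
\begin{itemize}
\item[1.] \emph{(Estimate):} Every solution of $\prl$ on an admissible domain satisfies $\al\in[\bar\al_\lm,1)$ and
\begin{equation}\label{opt}
E\leq\cE(\lm,\al),\qquad\|\psi\|_\ii\leq\Theta(\lm,\al).
\end{equation}
Moreover $E=\cE(\lm,\al)$ if and only if $\om$ is a ball.
\item[2.] \emph{(Optimality):} For every $\al\in[\bar\al_\lm,1)$ there are star-shaped admissible domains $\om_n$ and solutions $(\al,\psi_n)$ of $\prl$ on $\om_n$ whose energies tend to $\cE(\lm,\al)$ and whose maxima tend to $\Theta(\lm,\al)$.
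\item[3.] \emph{(Formula):} With $V$ and $m$ as in \eqref{model},
\begin{equation}\label{poh}
\Big(\frac{2N}{p+1}-N+2\Big)\cE(\lm,\al)=\frac{m^2}{2N\omega_N^{2/N}V^{1-2/N}}-\frac N{p+1}\,\frac{\al(1-\al_+^p)}\lm .
\end{equation}
\end{itemize}
\end{theorem}

For $N=2$ the energy estimate becomes
$$
E\leq\frac{p+1}{16\pi}\big(1-\al_+^p(1-V)\big)^2-\frac{\al(1-\al_+^p)}{2\lm}.
$$
This contains Theorem A and the planar estimate of \cite{BJW}. It is strictly stronger than \eqref{BJ} for every solution with $\al>0$ on every domain other than a disk, because then $\al>\bar\al_\lm$ and $V<1$. By part 2, no better bound in terms of $N,p,\lm,\al$ exists. For $\al=0$, \eqref{opt} consists of reverse H\"older inequalities of the kind known for first eigenfunctions \cite{Ch,PR} and for extremal Sobolev functions \cite{CR}.

For $p<p_N$ let $\lm_*$ be the unique value with $\bar\al_{\lm_*}=0$. The bound $E\leq\frac{p+1}{16\pi}$ then extends as follows.

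\begin{corollary}\label{cor}
Let $1\leq p<p_N$ and $\eta=\frac{p(N-2)}{N-p(N-2)}$. Every non-negative solution of $\prl$ on an admissible domain satisfies
$$
E\leq\bar E_{\lm_*}\max\{1,\lm/\lm_*\}^\eta,\qquad\|\psi\|_\ii\leq\|\bar\psi_{\lm_*}\|_\ii\max\{1,\lm/\lm_*\}^\eta,
$$
and both bounds are optimal for each $\lm\geq\lm_*$. For $N=2$ the second one reads $\|\psi\|_\ii\leq(\int_{\R^2}U_+^p)^{-1}$.
\end{corollary}

Thus in the plane the bound $\frac{p+1}{4\pi}(1+\frac{\lm p}{8\pi})$ for $\|\psi\|_\ii$ in \cite{BJ1} is replaced by the best constant independent of $\lm$. Our last result shows that $\mathbf{(H)}$ is necessary in Theorem \ref{thm1}.

\begin{theorem}\label{thm3}
Let $N\geq3$.
\begin{itemize}
\item[1.] If $p=p_N$ and $\lm\geq\lm_c$, there are solutions of $\prl$ on admissible domains with arbitrarily large energy.
\item[2.] If $p>p_N$, the same holds for every $\lm>0$, even with any prescribed boundary value $\al<1$.
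\end{itemize}
\end{theorem}

Therefore, for all $N\geq2$, $p\geq1$ and $\lm>0$, the supremum of the energy is either infinite or attained by balls and only by balls. The blow-up at $\lm=\lm_c$ is well known, see \cite{WY}. The only case in which we do not determine the supremum for each fixed $\al$ is $p=p_N$, $\lm\geq\lm_c$.

The argument of \cite{BJ1} integrates a differential inequality for the level sets in closed form, which is a feature of dimension two. We use instead Talenti's inequality \cite{Tal} to show that the mass function of a solution is a subsolution of an order preserving map whose fixed points are the radial solutions. Ordering by mass concentration is a known tool for Keller--Segel equations, see \cite{DN,KY}. The bound \eqref{opt} follows by applying this comparison to the nonlinearity truncated at the level $\al$. The remainder in \eqref{stab} comes from a test function for $T(\om)$ with the same level sets as $\psi$, a device of P\'olya--Szeg\H{o} \cite{PS} and Kohler-Jobin \cite{KJ}. The idea of reducing stability estimates to \eqref{SV} is from \cite{BDV}, see also \cite{ALM} for the linear Talenti inequality.

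\section{\bf Proof of the main results}

We treat in turn the radial solutions, the comparison principle and the examples. Set $\kappa=p-\frac N2(p-1)$, which has the sign of $p_N-p$. For $b>0$ let
$$
k_b=\sqrt{\lm b^{p-1}},\qquad W_b(x)=b\,U(k_bx).
$$
Then $W_b$ is the radial solution of $-\Delta W=\lm W_+^p$ with $W(0)=b$, and
\begin{equation}\label{Mb}
M_b(s):=\int_{B(s)}(W_b)_+^p=\lm^{-\frac N2}b^\kappa\int_{B(k_b^Ns)}U_+^p .
\end{equation}

\begin{lemma}\label{radial}
Assume $\mathbf{(H)}$. Then $\prl$ has exactly one solution on $\D$, and $\bar\al_\lm+\lm\bar\psi_\lm=W_{\bar b}$ for some $\bar b>0$. For $\al\in[\bar\al_\lm,1)$ problem \eqref{model} has exactly one solution with $V\in(0,1]$, and $\al+\lm\Psi=W_b$ for some $b\leq\bar b$. Moreover $b=\bar b$ if $\al\leq0$, and $V=1$ if and only if $\al=\bar\al_\lm$.
\end{lemma}

\begin{proof}
By \cite{GNN}, positive solutions of the Dirichlet problem in a ball with a locally Lipschitz nonlinearity are radial. Hence the solutions on $\D$ correspond to the roots of $M_b(1)=1$. By \eqref{Mb}, for $s>0$ the function $b\mapsto M_b(s)$ is continuous and non-decreasing, and it tends to $0$ as $b\to0$. If $p<p_N$ it increases strictly to $+\ii$. If $p=p_N$ it increases strictly until it reaches the total mass $(\lm_c/\lm)^{N/2}>1$. So there is exactly one root $\bar b$, and $\bar\al_\lm>0$ if $p=p_N$.

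Likewise, a solution of \eqref{model} has $\al+\lm\Psi=W_b$ with $b>\al_+$ and $B(V)=\{W_b>\al\}$, and the constraint reads
\begin{equation}\label{h}
h(b):=\int_{\R^N}\big((W_b)_+^p-\al_+^p\big)_+=\lm^{-\frac N2}b^\kappa\int_{\R^N}\big(U_+^p-(\al_+/b)^p\big)_+=1-\al_+^p .
\end{equation}
On $(\al_+,+\ii)$ the function $h$ is continuous and increases strictly from $0$ to a limit larger than $1$ (recall that $\al>0$ if $\kappa=0$). Thus \eqref{h} has exactly one root $b$. Since $h(\bar b)\geq M_{\bar b}(1)-\al_+^p=1-\al_+^p$, we have $b\leq\bar b$.

It remains to check that $\{W_b>\al\}\subset\D$. If $\al\leq0$, then $\bar\al_\lm\leq0$ and $h(\bar b)=1$, so $b=\bar b$ and the inclusion is clear. If $\al>0$, then $\{W_b>\al\}=B(V)$ for a finite $V$. Since $W_{\bar b}<\al$ outside $\overline\D$, the inequality $V>1$ would give
$$
1+\al^p(V-1)=M_b(V)\leq M_{\bar b}(V)<1+\al^p(V-1),
$$
which is absurd. Finally, for $V=1$ problem \eqref{model} is $\prl$ on $\D$, so the last claim follows from uniqueness.
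\end{proof}

The comparison principle will be needed for more than one nonlinearity. Let $f:\R\to[0,+\ii)$ be continuous and non-decreasing with $\inf f<1<\sup f$, and consider weak solutions $(\al,\psi)\in\R\times C^1(\overline\om)$ of
$$
-\Delta\psi=f(\al+\lm\psi)\ \mbox{ in }\om,\qquad\psi=0\ \mbox{ on }\pa\om,\qquad\int_\om f(\al+\lm\psi)=1. \eqno{\mathbf{(P)}_{\lm,f}}
$$
For such a solution we put $\rho=f(\al+\lm\psi)$, $\theta=\|\psi\|_\ii$, $\mu(t)=|\{\psi>t\}|$ and, for $s\in[0,1]$,
$$
\psi^*(s)=\inf\{t\geq0:\mu(t)\leq s\},\qquad M(s)=\int_0^sf(\al+\lm\psi^*).
$$
We call $M$ the \emph{mass function} of the solution. By equimeasurability, $\int_{\{\psi>t\}}\rho=M(\mu(t))$. The mass function belongs to the class $\cK$ of concave, non-decreasing Lipschitz functions on $[0,1]$ with $M(0)=0$ and $M(1)=1$. Every $M\in\cK$ satisfies $s\leq M(s)\leq M'(0)s$. For $M\in\cK$ we define
$$
P[M](s)=\int_s^1aM,\qquad\mbox{where }\ a(s)=N^{-2}\omega_N^{-2/N}s^{\frac2N-2}.
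$$
Then $P[M]$ is continuous on $[0,1]$, and $P[M](\omega_N|x|^N)$ is the solution of the Dirichlet problem on $\D$ with right hand side $M'(\omega_N|x|^N)$. In particular $T(\D)=\int_0^1s^2a(s)\,ds$.

\begin{lemma}\label{tal}
For any solution of $\mathbf{(P)}_{\lm,f}$ with $\lm\geq0$, the function $\psi^*$ is absolutely continuous and $\delta:=aM+(\psi^*)'\geq0$ a.e. Moreover,
\begin{equation}\label{def}
2E=\int_0^1aM^2-\int_0^1M\delta,\qquad\int_0^1s\,\delta(s)\,ds\geq\cD(\om).
\end{equation}
\end{lemma}

\begin{proof}
Talenti's inequality \cite{Tal} states that $1\leq-\mu'(t)\,a(\mu(t))\,M(\mu(t))$ for a.e. $t\in(0,\theta)$. Hence the non-decreasing function $P[M]\circ\mu$ has derivative at least $1$ a.e., and
$$
t_1-t_2\leq P[M](\mu(t_1))-P[M](\mu(t_2))\qquad\mbox{for }0\leq t_2<t_1<\theta.
$$
Given $s_1<s_2$ with $\psi^*(s_1)>\psi^*(s_2)$, take $t_2=\psi^*(s_2)$ and let $t_1\uparrow\psi^*(s_1)$. Since $\mu(t_2)\leq s_2$ and $\mu(t_1)>s_1$, we get $\psi^*(s_1)-\psi^*(s_2)\leq\int_{s_1}^{s_2}aM$. This proves the first claim. As $\psi^*(1)=0$, we also have $2E=\int_\om\rho\psi=\int_0^1M'\psi^*=-\int_0^1M(\psi^*)'$, which is the identity in \eqref{def}.

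If $g$ is bounded and Borel, testing the equation with $\int_0^\psi g$ gives
\begin{equation}\label{test}
\int_\om g(\psi)|\nabla\psi|^2=\int_0^\theta g(t)M(\mu(t))\,dt .
\end{equation}
Let $\varphi=\int_0^\psi\frac{\mu}{M(\mu)}\,dt$. The integrand lies in $[0,1]$, so $\varphi\in H^1_0(\om)$. By \eqref{test} and Fubini's theorem, both $\int_\om|\nabla\varphi|^2$ and $\int_\om\varphi$ are equal to $\int_0^\theta\frac{\mu^2}{M(\mu)}\,dt$. We substitute $t=\psi^*(s)$, noting that $\mu(\psi^*(s))=s$ wherever $(\psi^*)'(s)<0$, and obtain
$$
T(\om)\geq2\int_\om\varphi-\int_\om|\nabla\varphi|^2=\int_0^1\frac{s^2}M(aM-\delta)\,ds=T(\D)-\int_0^1\frac{s^2}M\,\delta\,ds .
$$
Since $M(s)\geq s$, the inequality in \eqref{def} follows.
\end{proof}

We now fix $\lm>0$ and define a map $\cS:\cK\to\cK$. Given $M\in\cK$, choose $\beta\in\R$ with $\int_0^1f(\beta+\lm P[M])=1$ and set
$$
\cS M(s)=\int_0^sf(\beta+\lm P[M]).
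$$
Such a $\beta$ exists because $\inf f<1<\sup f$, and by the monotonicity of $f$ the integrand does not depend on its choice. If $\cS M=M$, then $(\beta,P[M](\omega_N|x|^N))$ is a radial, strictly decreasing solution of $\mathbf{(P)}_{\lm,f}$ on $\D$ with mass function $M$.

\begin{lemma}\label{order}
\emph{(i)} If $M_1\leq M_2$ in $\cK$, then $\cS M_1\leq\cS M_2$.

\emph{(ii)} The mass function of any solution of $\mathbf{(P)}_{\lm',f}$ with $0\leq\lm'\leq\lm$ satisfies $M\leq\cS M$.

\emph{(iii)} Let $M^0\in\cK$ satisfy $\cS M^0\leq M^0$. Then $\cS$ has a fixed point $\hat M$ such that $M\leq\hat M$ for every $M\in\cK$ with $M\leq\cS M$ and $M\leq M^0$.
\end{lemma}

\begin{proof}
Suppose that $w_1,w_2\in C([0,1])$, that $w_2-w_1$ is non-increasing and that $\int_0^1f(w_1)=\int_0^1f(w_2)$. Then $s\mapsto\int_0^s(f(w_2)-f(w_1))$ is first non-decreasing and then non-increasing. It vanishes at $0$ and at $1$, so it is non-negative. The choice $w_i=\beta_i+\lm P[M_i]$ gives (i). The choice $w_1=\al+\lm'\psi^*$, $w_2=\beta+\lm P[M]$, which is allowed by Lemma \ref{tal}, gives (ii).

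By (i), the sequence $M^n=\cS^nM^0$ decreases to some $\hat M\in\cK$, and $M\leq M^n$ for all $n$ by induction. By dominated convergence $P[M^n]\to P[\hat M]$ uniformly. The corresponding constants $\beta_n$ are bounded, since $f(\beta_n)\leq1\leq f(\beta_n+\lm P[M^0](0))$. Passing to the limit along a subsequence in $M^{n+1}=\cS M^n$ gives $\hat M=\cS\hat M$.
\end{proof}

\begin{proposition}\label{comp}
Let $\lm>0$ and assume one of the following.
\begin{itemize}
\item[(a)] As $t\to+\ii$, $f(t)=o(t^{p_N})$ if $N\geq3$, and $\log f(t)=o(t)$ if $N=2$.
\item[(b)] $\mathbf{(H)}$ holds and $f(t)=\max\{t,c\}^p$ for some $c\in[0,1)$.
\end{itemize}
Let $(\al,\psi)$ solve $\mathbf{(P)}_{\lm',f}$ on an admissible domain, with $0\leq\lm'\leq\lm$. Then there is a radial, strictly decreasing solution $(\hat\al,\hat\psi)$ of $\mathbf{(P)}_{\lm,f}$ on $\D$, with mass function $\hat M$ and energy $\hat E$, such that
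$$
M\leq\hat M,\qquad\psi^\sharp\leq\hat\psi,\qquad\hat E-E\geq\tfrac12\cD(\om),\qquad\|\hat\psi\|_\ii-\|\psi\|_\ii\geq\cD(\om).
$$
If $\lm'=\lm$ and $f$ is convex, then also $\al-\hat\al\geq\lm\cD(\om)$. In case \emph{(a)} the radial solution depends only on $N$, $f$ and $\lm$.
\end{proposition}

\begin{proof}
By Lemma \ref{order}, to get a fixed point $\hat M\geq M$ it is enough to find $M^0\in\cK$ with $\cS M^0\leq M^0$ and $M\leq M^0$.

Assume (a). Let $t_1=\sup\{t:f(t)\leq1\}$, so that $\beta\leq t_1$ in the definition of $\cS$. For $L\geq1$ let $Q_L(s)=\min\{Ls,1\}$. Then $P[Q_L](0)\leq C_NL^{1/p_N}$ if $N\geq3$, and $P[Q_L](0)=\frac{1+\log L}{4\pi}$ if $N=2$. Hence there is $L_0=L_0(N,f,\lm)\geq1$ such that
$$
(\cS Q_L)'(0)\leq f\big(t_1+\lm P[Q_L](0)\big)<L\qquad\mbox{for all }L\geq L_0 .
$$
By concavity, $\cS Q_{L_0}\leq Q_{L_0}$. For $L=M'(0)$ we have $M\leq Q_L$, so $M\leq\cS M\leq\cS Q_L$ and $L\leq(\cS Q_L)'(0)$. This forces $L<L_0$, and we can take $M^0=Q_{L_0}$.

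Assume (b). If $p<p_N$ then (a) holds, so let $p=p_N$. Since $\lm<\lm_c$, there is $\sigma>0$ such that $\int_{B(\sigma)}U^p=\lm^{N/2}$ and $U>0$ on $\overline{B(\sigma)}$. Let $s_b=\sigma k_b^{-N}$, so that $M_b(s_b)=1$. For $b$ large we have $s_b<1/M'(0)\leq1$ and $W_b\geq1$ on $B(s_b)$. Then $M^0=\min\{M_b,1\}$ belongs to $\cK$ and $M^0\geq Q_{1/s_b}\geq M$. On $B(s_b)$ the function $\beta+\lm P[M^0](\omega_N|x|^N)$ differs from $W_b$ by a constant. It cannot exceed $W_b$, since otherwise $\cS M^0(s_b)>1$. Therefore $\cS M^0\leq M_b$ on $[0,s_b]$, and so $\cS M^0\leq M^0$ on $[0,1]$.

Let $(\hat\al,\hat\psi)$ be the solution associated with $\hat M$, and let $d=\hat\psi^*-\psi^*$. Then $d(1)=0$ and $-d'=a(\hat M-M)+\delta\geq\delta\geq0$. Thus $d$ is non-negative and non-increasing, and by \eqref{def},
\begin{equation}\label{d}
d(0)\geq\int_0^1d=-\int_0^1s\,d'(s)\,ds\geq\cD(\om).
\end{equation}
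Again by \eqref{def}, and since $M(s)\geq s$,
$$
2\hat E-2E=\int_0^1a(\hat M^2-M^2)+\int_0^1M\delta\geq\cD(\om).
$$

Finally, let $\lm'=\lm$ and let $f$ be convex, with right derivative $f'$. The function $g=f'(\al+\lm\psi^*)$ is non-negative and non-increasing. It is positive near $s=0$, because $f(\al+\lm\theta)\geq1>\inf f$. By convexity and by Chebyshev's inequality for the non-increasing functions $g$ and $d$,
$$
0=\int_0^1\big(f(\al+\lm\psi^*)-f(\hat\al+\lm\hat\psi^*)\big)\leq\int_0^1g\,(\al-\hat\al-\lm d)\leq\Big(\al-\hat\al-\lm\int_0^1d\Big)\int_0^1g .
$$
Together with \eqref{d} this gives $\al-\hat\al\geq\lm\cD(\om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Proposition \ref{comp}(b) with $c=0$. By Lemma \ref{radial}, $(\hat\al,\hat\psi)=(\bar\al_\lm,\bar\psi_\lm)$. The equality cases follow from \eqref{SV} and from uniqueness on $\D$.
\end{proof}

The same argument gives $M'(0)\leq M_{\bar b}'(0)$ for all $\lm'\in[0,\lm]$. That is, under $\mathbf{(H)}$,
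\begin{equation}\label{apriori}
(\al+\lm'\psi)_+^p\leq\bar b^{\,p}\qquad\mbox{for every solution of }\mathbf{(P)}_{\lm'}\mbox{ with }0\leq\lm'\leq\lm .
\end{equation}

We next construct the domains used in the examples. Let $X$ be the space of bounded continuous functions on $\R^N$ with the supremum norm. For a smooth bounded domain $O$ and $g\in X$, let $G_O[g]$ be the solution of $-\Delta u=g$ in $O$, $u=0$ on $\pa O$, extended by zero. Then $G_O:X\to X$ is compact and $u_O=G_O[1]$.

Fix smooth functions $\chi_n\geq0$ on the unit sphere, with mean value $1$, supported in the cap of radius $1/n$ around $e_N$, and such that $\chi_n\leq C_Nn^{N-1}$. If $A\subset\D$ is a ball or an annulus centered at the origin, with outer radius $r_A$, we set
$$
A^n=A\cup\big\{r\xi:\ |\xi|=1,\ r\geq r_A,\ \omega_N(r^N-r_A^N)<(1-|A|)\chi_n(\xi)\big\}.
$$
This is a smooth admissible domain, and it is star-shaped if $A$ is a ball.

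\begin{lemma}\label{spike}
In the operator norm, $G_A$ and $G_{A^n}$ (for fixed $n$) depend continuously on the radii of $A$, and $\|G_{A^n}-G_A\|\to0$ as $n\to\ii$, uniformly in $A$.
\end{lemma}

\begin{proof}
Since $G_O[g]-G_{O'}[g]$ is harmonic in $O\cap O'$, the maximum principle gives
$$
\|G_O-G_{O'}\|\leq\max\Big\{\sup_{\R^N\setminus O'}u_O,\ \sup_{\R^N\setminus O}u_{O'}\Big\}.
$$
The continuity follows, because the torsion functions of a compact smooth family of domains are uniformly Lipschitz.

It remains to show that $u=u_{A^n}$ is uniformly small on $A^n\setminus A$. This set lies in the slab $\{|y_1|\leq C_Nn^{-1/N}\}$. If $x\in A^n\setminus A$, then half of the ball $B_r(x)$ misses $A$. So at least a quarter of $B_r(x)$ misses $A^n$ whenever $r\geq r_n:=C_N'n^{-1/N}$. We have $-\Delta u\leq1$ in $\R^N$ in the sense of distributions, and $0\leq u\leq u_{\D}(0)$ by Lemma \ref{tal} with $\lm=0$. Let $S(r)=\sup_{B_r(x)}u$. For $y\in B_r(x)$ we have $B_r(x)\subset B_{2r}(y)\subset B_{3r}(x)$, and the mean value inequality on $B_{2r}(y)$ yields
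$$
S(r)\leq(1-2^{-N-2})S(3r)+r^2\qquad\mbox{for }r\geq r_n .
$$
Hence $u(x)\leq(1-2^{-N-2})^ju_{\D}(0)+9^jr_n^2$ for all $j\geq1$. We conclude by letting first $n\to\ii$ and then $j\to\ii$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: the estimate.} By Theorem \ref{thm1}, $\al\in[\bar\al_\lm,1)$. Let $w=\al+\lm\psi$ and
$$
f(t)=\max\{t,\al_+\}^p .
$$
Since $w\geq\al$, we have $f(w)=w_+^p$, so $(\al,\psi)$ also solves $\mathbf{(P)}_{\lm,f}$. Let $(\hat\al,\hat\psi)$ be given by Proposition \ref{comp}(b), and put $\hat w=\hat\al+\lm\hat\psi$ and $\hat\rho=f(\hat w)$. Then $\hat\al\leq\al$, and $\hat M'(0)\geq M'(0)$ gives $\hat w(0)\geq\max w>1$. Therefore $\{\hat w>\al\}=B(V)$ with $V\in(0,1]$, and $\hat\rho=\al_+^p$ on $\D\setminus B(V)$. It follows that $V$ and $\Psi=(\hat w-\al)/\lm$ form the solution of \eqref{model}. In particular $\|\psi\|_\ii\leq\Theta(\lm,\al)$.

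Since $\hat\rho^{1+1/p}=\al\hat\rho$ on $\D\setminus B(V)$, we have
$$
2\lm E=\int_\om\rho\,(w-\al)=\int_\om\rho^{1+\frac1p}-\al,\qquad
2\lm\cE=\int_{B(V)}\hat\rho\,(\hat w-\al)=\int_{\D}\hat\rho^{1+\frac1p}-\al .
$$
The function $z=(M')^{1/p}=(\al+\lm\psi^*)_+$ is absolutely continuous and non-increasing. By the convexity of $t^{1+1/p}$ and an integration by parts,
$$
2\lm(\cE-E)\geq\frac{p+1}p\int_0^1z\,(\hat M'-M')=-\frac{p+1}p\int_0^1z'(\hat M-M)\geq0 .
$$
This proves \eqref{opt}.

\emph{Step 2: the equality case.} On a ball equality holds by Lemma \ref{radial}. Conversely, let $E=\cE$. By strict convexity, $M'=\hat M'$. If $\al\geq0$, then $M'>\al^p$ on $[0,1)$, which forces $V=1$. Then $\al=\bar\al_\lm$, and $\om$ is a ball by Theorem \ref{thm1}.

If $\al<0$, then $w_+$ has compact support in $\om$ and $(w_+)^\sharp=(W_b)_+$, with $b$ as in Lemma \ref{radial}. Therefore
$$
\int|\nabla w_+|^2=\lm\int w_+^{p+1}=\lm\int(W_b)_+^{p+1}=\int|\nabla(w_+)^\sharp|^2 .
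$$
By \cite{BZ}, equality in the P\'olya--Szeg\H{o} inequality forces a function to be a translate of its symmetrization, provided the gradient of the latter is non-zero a.e. where it is positive. So we may assume that $w_+=(W_b)_+$. Then $w-W_b$ is harmonic in $\om$ and vanishes on the open set $\{W_b>0\}$. Thus $w=W_b$ in $\om$, and $\om$ is the ball $\{W_b>\al\}$.

\emph{Step 3: optimality.} Fix $\al\in(\bar\al_\lm,1)$, the case $\al=\bar\al_\lm$ being settled by $\D$. Let $\om_{n,\tau}=B(\tau)^n$. By Lemma \ref{spike} there is $\tau_0\in(0,1)$ such that, for all large $n$,
\begin{equation}\label{tau0}
\lm\,\bar b^{\,p}\,\|u_{\om_{n,\tau_0}}\|_\ii<1-\al .
\end{equation}
Fix such an $n$. For $\tau\in[\tau_0,1]$, $t\in[0,1]$ and $\phi\in X$, let $\beta=\beta(\tau,t,\phi)$ be the unique real number with $\int_{\om_{n,\tau}}(\beta+t\lm\phi)_+^p=1$. It is continuous in its arguments, and $|\beta-1|\leq\lm\|\phi\|_\ii$. The map
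$$
F(\tau,t,\phi)=G_{\om_{n,\tau}}\big[(\beta+t\lm\phi)_+^p\big]
$$
is continuous and compact. Its fixed points are the solutions of $\mathbf{(P)}_{t\lm}$ on $\om_{n,\tau}$, and by \eqref{apriori} they are bounded in $X$ uniformly in $\tau$ and $t$. For $t=0$ the map does not depend on $\phi$. Hence the degree of $\mathrm{Id}-F(\tau,1,\cdot)$ on a large ball is $1$. By the Leray--Schauder continuation theorem \cite{LS}, there is a connected set of pairs $(\tau,\phi)$ with $\phi=F(\tau,1,\phi)$ which meets both $\{\tau=1\}$ and $\{\tau=\tau_0\}$. For $\tau=1$ the domain is $\D$, and $\beta=\bar\al_\lm<\al$. For $\tau=\tau_0$, \eqref{apriori} and \eqref{tau0} give $\beta\geq1-\lm\|\phi\|_\ii>\al$. By connectedness, for some $\tau_n\in[\tau_0,1]$ there is a solution $(\al,\psi_n)$ of $\prl$ on $\om_n=\om_{n,\tau_n}$.

Along a subsequence $\tau_n\to\tau\in[\tau_0,1]$, and then $G_{\om_n}\to G_{B(\tau)}$ by Lemma \ref{spike}. The functions $\rho_n=(\al+\lm\psi_n)_+^p$ are bounded in $X$ and $G_{B(\tau)}$ is compact. So along a further subsequence $\psi_n\to\Psi$ in $X$, with $\Psi=G_{B(\tau)}[(\al+\lm\Psi)_+^p]$. In the limit the constraint becomes
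$$
\int_{B(\tau)}(\al+\lm\Psi)_+^p+\al_+^p(1-\tau)=1 .
$$
As $\al<1$, we have $\Psi\not\equiv0$, and so $(\tau,\Psi)$ is the solution of \eqref{model}. Therefore $\|\psi_n\|_\ii\to\Theta(\lm,\al)$ and $\frac12\int_{\om_n}\rho_n\psi_n\to\cE(\lm,\al)$.

\emph{Step 4: the formula.} On $\pa B(V)$ we have $|\nabla\Psi|=m/|\pa B(V)|$, so the Pohozaev identity for \eqref{model} reads
$$
\frac N{\lm(p+1)}\int_{B(V)}\big((\al+\lm\Psi)_+^{p+1}-\al_+^{p+1}\big)-(N-2)\cE=\frac{m^2}{2N\omega_N^{2/N}V^{1-2/N}} .
$$
The integral equals $2\lm\cE+\al(m-\al_+^pV)=2\lm\cE+\al(1-\al_+^p)$, which gives \eqref{poh}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{Mb}, the function $(W_b)_+^p$ has total mass $1$ exactly for
$$
b=b_0(\lm):=\lm^{1+\eta}\Big(\int_{\R^N}U_+^p\Big)^{-1/\kappa},\qquad\mbox{where }1+\eta=\frac N{2\kappa}.
$$
As $\lm$ increases, the volume of $\{W_{b_0}>0\}$ decreases strictly from $+\ii$ to $0$, and $\lm_*$ is the value at which it equals $1$. For $\lm\geq\lm_*$ we thus have $\bar b=b_0$ and $\bar\al_\lm\leq0$. For such $\lm$ and for $\al\in[0,1)$, Lemma \ref{radial} gives $b\leq b_0$, whence
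$$
\lm\Theta(\lm,\al)=b-\al\leq b_0,\qquad
2\lm\cE(\lm,\al)\leq\int_{\R^N}(W_b)_+^{p+1}=\lm^{-\frac N2}b^{\kappa+1}\int_{\R^N}U_+^{p+1}\leq b_0\,\frac{\int U_+^{p+1}}{\int U_+^p}.
$$
All these inequalities are equalities for $\al=0$. The resulting bounds for $\Theta$ and $\cE$ are constant multiples of $\lm^\eta$, and at $\lm=\lm_*$ they equal $\|\bar\psi_{\lm_*}\|_\ii$ and $\bar E_{\lm_*}$. So for $\lm\geq\lm_*$ the claim follows from Theorem \ref{thm2}. For $\lm<\lm_*$ we apply Proposition \ref{comp}(b) with $c=0$ and with $(\lm,\lm_*)$ in place of $(\lm',\lm)$. Finally, if $N=2$ then $\kappa=1$, $\eta=0$ and $b_0/\lm=(\int U_+^p)^{-1}$.
\end{proof}

We are left with the case where $\mathbf{(H)}$ fails. The examples are built from radial solutions which concentrate near a small sphere.

\begin{proof}[Proof of Theorem \ref{thm3}]
For $R>0$ let $U_R$ solve
$$
-U_R''-\frac{N-1}rU_R'=(U_R)_+^p\ \mbox{ in }(0,+\ii),\qquad U_R(R)=1,\quad U_R'(R)=0,
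$$
and let $U_0=U$. We also regard $U_R$ as a radial function on $\R^N\setminus\{0\}$. Since $r^{N-1}U_R'$ is non-increasing, we have $U_R'>0$ on $(0,R)$, $U_R'<0$ on $(R,+\ii)$, and $U_R(0^+)=-\ii$ for $R>0$. As $R\to+\ii$, $U_R(R+\cdot)$ converges in $C^1_{\rm loc}(\R)$ to the even solution $Y$ of $-Y''=Y_+^p$ with $Y(0)=1$. This function has exactly two zeros $\pm l$, both simple. Below, $x\asymp y$ means that $x/y$ stays between two positive constants independent of $R$ and $b$. For $b>0$ we write $W=b\,U_R(k_b|x|)$, so that $-\Delta W=\lm W_+^p$.

\emph{Part 1.} Here $\kappa=0$. We first check that $U_R$ vanishes somewhere in $(R,+\ii)$. The function $g=-r^{N-1}U_R'$ is positive and non-decreasing there. If $U_R$ stayed positive, then $U_R(r)\geq g(r)r^{2-N}/(N-2)$, and so $g'\geq Cg^p/r$ for some $C>0$. Since $p>1$, $g$ would blow up at a finite $r$, which is impossible.

Hence $J(R)=\int_{\R^N}(U_R)_+^p$ is finite, and it is continuous for $R>0$ because the zeros of $U_R$ are simple. It is also continuous at $R=0$. Indeed, the region $|x|<R$ contributes at most $\omega_NR^N$, while $U_R(\max\{r,R\})\to U(r)$ locally uniformly, by the bound $|U_R'|\leq r/N$ for $r\geq R$ and the integrated form of the equation. Moreover $J(0)=\lm_c^{N/2}$, and $J(R)\asymp R^{N-1}$ for $R$ large.

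We can therefore fix $R\geq0$ with $J(R)=\lm^{N/2}$, so that $\int W_+^p=1$ for every $b$. For $b$ large we have $|\{W>0\}|<1$, and then there is $\al<0$ such that the ball or annulus $\om=\{W>\al\}$ has unit volume. The pair $(\al,(W-\al)/\lm)$ solves $\prl$ on $\om$, and
$$
2\lm E=\int W_+^{p+1}-\al\geq b\,\lm^{-\frac N2}\int_{\R^N}(U_R)_+^{p+1}\to+\ii\qquad\mbox{as }b\to+\ii .
$$

\emph{Part 2.} Here $\kappa<0$. Fix $\lm>0$ and $\al<1$, and let
$$
H(R,b)=\int_{\R^N}(W_+^p-\al_+^p)_+=\lm^{-\frac N2}b^\kappa\int_{\R^N}\big((U_R)_+^p-(\al_+/b)^p\big)_+ .
$$
There are $R_1$ and $b_1$ such that, for $R\geq R_1$ and $b\geq b_1$,
$$
H\asymp b^\kappa R^{N-1},\qquad\pa_b\log H=\frac\kappa b+O(b^{-p-1})<0 .
$$
So for $R$ large the equation $H(R,b)=1-\al_+^p$ has exactly one root $b(R)>b_1$. It is continuous in $R$, and $b(R)^{|\kappa|}\asymp R^{N-1}$. Since $2|\kappa|<(N-1)(p-1)$, we have $R/k_{b(R)}\to0$. Hence, for $R$ large and $b$ near $b(R)$, the set $A_b=\{W>\al\}$ is an annulus contained in $\D$. The function $\Psi_b=(W-\al)_+/\lm$ satisfies $\Psi_b=G_{A_b}[(\al+\lm\Psi_b)_+^p]$, and for $b=b(R)$,
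\begin{equation}\label{large}
\lm\int|\nabla\Psi_b|^2=\int_{A_b}W_+^p(W-\al)\asymp b^{\kappa+1}R^{N-1}\asymp b(R)\to+\ii\qquad\mbox{as }R\to+\ii .
\end{equation}

We claim that there are arbitrarily large $R$ for which $-\Delta-p\lm W_+^{p-1}$, with $b=b(R)$, has trivial Dirichlet kernel on $A_b$. The argument is the usual one for expanding annuli, see \cite{GGPS}. Let $\nu_1(R)<\nu_2(R)<\dots$ be the Dirichlet eigenvalues of
$$
-\phi''-\frac{N-1}r\phi'-p(U_R)_+^{p-1}\phi=\frac\nu{r^2}\,\phi\qquad\mbox{on the interval }\{U_R>\al/b(R)\}.
$$
By separation of variables, the kernel is non-trivial only if $\nu_i(R)=-j(j+N-2)$ for some $i\geq1$ and some integer $j\geq0$. By the min-max formula, $\nu_i(R)$ is continuous in $R$, and $\nu_i(R)/R^2$ tends to the $i$-th Dirichlet eigenvalue $\nu_i^\ii$ of $-\phi''-pY^{p-1}\phi$ on $(-l,l)$. Testing with $Y$ shows that $\nu_1^\ii<0$. The second eigenfunction $\phi_2$ is odd, and we take it positive on $(0,l)$. The function $Z=-Y'$ solves $-Z''=pY^{p-1}Z$, vanishes at $0$ and is positive on $(0,l]$. Integrating by parts,
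$$
\nu_2^\ii\int_0^l\phi_2Z=-\phi_2'(l)Z(l)>0 .
$$
Thus $\nu_2(R)>0$ for $R$ large, while the continuous function $\nu_1(R)$ tends to $-\ii$. The claim follows.

Fix such an $R$ and write $b=b(R)$. Since $p>1$, the map $(G,\phi)\mapsto\phi-G[(\al+\lm\phi)_+^p]$ is of class $C^1$ from $\mathcal L(X)\times X$ to $X$. Its derivative in $\phi$ at $(G_{A_b},\Psi_b)$ is a compact perturbation of the identity, and it is injective by the claim. By the implicit function theorem, the zeros of the map near $(G_{A_b},\Psi_b)$ form the graph of a Lipschitz function $G\mapsto\phi(G)$.

Let $\varepsilon>0$ be small and $|b'-b|\leq\varepsilon$. Then $\phi(G_{A_{b'}})=\Psi_{b'}$. By Lemma \ref{spike}, for $n$ large the functions $\psi_{n,b'}=\phi(G_{(A_{b'})^n})$ are well defined and continuous in $b'$, and they converge to $\Psi_{b'}$ in $X$, uniformly in $b'$. Consequently the current
$$
\int_{(A_{b'})^n}(\al+\lm\psi_{n,b'})_+^p
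$$
is continuous in $b'$ and converges to $H(R,b')+\al_+^p$. This limit is larger than $1$ at $b'=b-\varepsilon$ and smaller than $1$ at $b'=b+\varepsilon$. So for $n$ large the current equals $1$ for some $b'$, and then $(\al,\psi_{n,b'})$ solves $\prl$ on the admissible domain $(A_{b'})^n$. Taking $\varepsilon$ small and $n$ large, its energy $\frac12\int(\al+\lm\psi_{n,b'})_+^p\,\psi_{n,b'}$ is as close as we wish to $\frac12\int|\nabla\Psi_b|^2$. In view of \eqref{large}, this completes the proof.
\end{proof}

\end{document}
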